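\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\bb{{\bf b}}
\def\C{\mathbb C}
\def\EE{{\bf E}}
\def\FF{\mathbb F}
\def\LL{{\bf L}}
\def\O{{\cal O}}
\def\QQ{{\bf Q}}
\def\R{\mathbb R}
\def\T{{\cal T}}
\def\Z{\mathbb Z}
\def\Zt{\widetilde{\mathbb Z}}
\def\ovnu{\overline{\nu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\proof{\paragraph{Proof}}

\begin{document}

\title{A Short Proof of the Degeneration Theorem\\ for Quadric Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Let $GO(r)$ be the group of linear automorphisms of $\C^r$ that preserve
the form $\sum x_iy_i$ up to a scalar, and $O(r)$ the subgroup that
preserves it exactly. A {\bf triple} $\T=(E,L,b)$ of rank $r$ is a rank $r$
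complex vector bundle $E$ carrying a symmetric bilinear form $b$ with values
in a complex line bundle $L$. The triples that are non-degenerate on every
fiber are classified by $BGO(r)$. Line bundles $K$ act on triples by
$\T\otimes K=(E\otimes K,L\otimes K^2,b\otimes 1)$, and an orbit $Q=[\T]$
is called a {\bf quadric bundle}. The {\bf discriminant} $\det(b)$, a
section of $L^r\otimes\det(E)^{-2}$, depends only on $Q$ and is written
$\det(Q)$.

Cohomology is singular, with coefficients in an arbitrary ring $R$ unless
others are shown. If $\mu:\C^*\times GO(r)\to GO(r)$ is scalar
multiplication, the {\bf quadric invariants} are the elements of
$$PH^*(BGO(r))=\{\alpha\in H^*(BGO(r)) \mid B(\mu)^*\alpha=1\otimes\alpha\}.$$
Since $B(\mu)$ classifies the action of line bundles, such a class satisfies
$\alpha(\T\otimes K)=\alpha(\T)$. It thus has a value $\alpha(Q)$ on each
non-degenerate quadric bundle of rank $r$.

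Holla and Nitsure [H-N] determined what happens to these values when $Q$
degenerates. We keep their setting. The spaces $X$ and $Y$ are Hausdorff, of
CW homotopy type, and paracompact (for the last convention see [H-N],
Remark 6.2 and the proof of Lemma 7.3). The subspace $Y\subset X$ is a
{\bf topological divisor}: it is closed, and has an open neighbourhood
identified with a rank $2$ real vector bundle $\pi:N\to Y$, in which $Y$ is
the zero section. A rank $r$ quadric bundle $Q=[E,L,b]$ on $X$ is
{\bf mildly degenerating} if $b$ has rank $r$ on $X-Y$ and rank $r-1$ on $Y$.
Then $K=\ker(b|_Y)$ is a line bundle on $Y$, and $b$ induces a non-degenerate
form $\overline b$ on $E|_Y/K$. The {\bf canonical triple}
$$\T^{Q_Y}=(E|_Y/K,\ L|_Y,\ \overline b)\otimes K^{-1}$$
depends only on $Q$.

Put $n=r-1$, and let $(\EE,\LL,\bb)$ be the universal triple on $BGO(n)$.
A subscript $o$ on a vector bundle will mean that its zero section is
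removed. As $GO(n)/O(n)=\C^*$, we have $\LL_o=EGO(n)/O(n)=BO(n)$, so $\LL$
has a Gysin boundary map
$$d:H^*(BO(n))\to H^{*-1}(BGO(n)).$$
Let $v:O(n)\to GO(r)$ send $g$ to $1\oplus g$, and for a quadric invariant
$\alpha$ put $\delta(\alpha)=d(B(v)^*\alpha)$. Our purpose is to give a short
proof of the following result.

\medskip

{\bf Main Theorem} (Holla and Nitsure) {\it
Let $Q$ be a quadric bundle of rank $r\ge2$ on $X$ which degenerates mildly
along a topological divisor $Y$. Write $\partial$ for the Gysin boundary map
of $(X,Y)$, and $\ovnu_Y(\det(Q))\in H^0(Y;\Z)$ for the parity, $0$ or $1$,
of the vanishing multiplicity of the discriminant. For every coefficient
ring $R$ and every $\alpha\in PH^*(BGO(r))$,
$$\partial(\alpha(Q_{X-Y}))=\ovnu_Y(\det(Q))\cdot(\delta(\alpha))(\T^{Q_Y}).$$
}

The definitions of $\partial$ and $\ovnu_Y$ are recalled in Section 2. We do
not assume that $N$ is orientable. On a component of $Y$ where it is, the
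formula holds for either orientation. On a component where it is not, the
parity is $0$, and the assertion is that the left side, which has twisted
coefficients, vanishes.

\medskip

{\bf Sketch of the proof } Near $Y$, a suitable representative of $Q$ is the
orthogonal sum of a non-degenerate triple $(V,M,q)$ and a trivial line. The
form on that line is a section $s$ of $M$. Once $(V,M,q)$ is pulled back from
$BGO(n)$, the section $s$ {\it is} a map $N\to\LL$, and $Q$ is the pullback
of one fixed quadric bundle $\QQ$ under this map. The map need not be linear
on fibers, and we make no attempt to linearize it. It multiplies the Thom
class by the winding number of $s$, which gives the formula with the
multiplicity in place of its parity. Finally $2d=0$, so only the parity
matters.

\medskip

For the Brauer class of a conic bundle the theorem goes back to Nitsure [N].
The bundle $\QQ$ is taken from [H-N], as is the orthogonal splitting (their
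Lemma 7.3), which we prove again. In [H-N], however, $\QQ$ is pulled back
only along linear bundle maps, so the multiplicity must first be reduced to
$0$ or $1$. That reduction is most of the proof. It uses extension lemmas for
functions, sections and forms, an identification of $M$ with a power of $N$,
standard models, and Hecke transforms, with separate arguments for zero, even
and odd multiplicity (Lemmas 6.5--6.7 and 7.4--7.7 there). All of these steps
disappear here.

The closest later work is that of Bhaumik and Nitsure [B-N], who prove an
\'etale analog with coefficients $\FF_2$. The idea of obtaining the
multiplicity by pulling back a fundamental class occurs there: our Lemma
\ref{multiplicity} is the topological form of the multiplicity lemma in their
Section 2, which they trace to Grothendieck. Their argument passes through a
stack of all at most mildly degenerate triples, and uses a stack version of
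the model of [H-N] to imitate, up to ${\bf A}^1$-homotopy, a tubular
neighbourhood of its degeneration locus. Mapping $N$ directly to the model
makes both the intermediate object and the comparison unnecessary. The
passage from multiplicity to parity is automatic over $\FF_2$. For other
coefficients we supply it by Lemma \ref{two}.

Section 2 contains the definitions and the Thom class computation. Section 3
shows that $2d=0$, and Section 4 proves the theorem. Apart from the basic
theory of vector bundles and characteristic classes, we use only the
classical description of the groups $H^*(BO(n);\Z)$, and a proof of this is
included in the Appendix. If $2=0$ in $R$, Sections 2 and 4 are the whole
proof.

\section{The Gysin boundary map and vanishing multiplicity}

\centerline{\bf Definitions}

\medskip

Let $\Zt$ be the orientation system of $\pi:N\to Y$, and
$u_N\in H^2(N,N_o;\pi^*\Zt)$ the Thom class. The Thom isomorphism is
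$$H^i(Y;R\otimes\Zt)\to H^{i+2}(N,N_o;R),\qquad a\mapsto\pi^*a\cup u_N .$$
If $\Delta$ denotes the connecting homomorphism of a pair, the
{\bf Gysin boundary} $\partial x\in H^{i-1}(Y;R\otimes\Zt)$ of a class
$x\in H^i(N_o)$ is defined by
$$\Delta x=\pi^*(\partial x)\cup u_N .$$
A class on $X-Y$ is first restricted to $N_o$. If $N$ is oriented, or if
$2=0$ in $R$, then $R\otimes\Zt=R$ and this is the usual map to $H^{i-1}(Y)$.
The map $d$ is the special case of the bundle $\rho:\LL\to BGO(n)$ with its
complex orientation. It vanishes on classes pulled back from $BGO(n)$,
because these extend over $\LL$.

Let $s$ be a section of a complex line bundle $M$ on $N$, with no zeros on
$N_o$. For $y\in Y$, orient the plane $N_y$ and trivialize $M$ over it. The
{\bf vanishing multiplicity} $\nu_Y(s)$ at $y$ is the winding number of
$s:N_y-\{0\}\to\C^*$. It does not depend on the trivialization, since a
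function without zeros on $N_y$ has winding number $0$. It changes sign with
the orientation, so its {\bf parity} $\ovnu_Y(s)\in\{0,1\}$ involves no
choice.

\rem\label{shrink}
Give $N$ a metric. By a partition of unity on $Y$, any neighbourhood of $Y$
contains the image of an embedding $N\to N$ of the form
$z\mapsto\epsilon(\pi z)\,z/(1+\|z\|)$, with $\epsilon>0$ continuous. This
embedding is homotopic to the identity through maps that multiply each vector
by a positive number. We may therefore shrink $N$ in this way without
changing $\partial$ or $\nu_Y$.

\bigskip

\centerline{\bf Pullback under a non-linear map}

\medskip

Given $f:N\to BGO(n)$, a section $s$ of $f^*\LL$ is the same thing as a map
$F:N\to\LL$ with $\rho F=f$. If $s$ has no zeros on $N_o$, then $F$ is a map
of pairs $(N,N_o)\to(\LL,\LL_o)$.

\begin{lemma}\label{multiplicity}
In this situation the winding numbers of $s$ form a class
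$\nu_Y(s)\in H^0(Y;\Zt)$, and for all $x\in H^*(\LL_o)$ we have
$$\partial(F^*x)=\nu_Y(s)\cdot(f|_Y)^*(dx).$$
\end{lemma}

\proof By the integral Thom isomorphism, $F^*u_{\LL}=\pi^*m\cup u_N$ for a
unique $m\in H^0(Y;\Zt)$. By naturality, $F^*u_{\LL}$ is also the pullback
under $s$ of the Thom class of $f^*\LL$. Restrict to a fiber $N_y$ and
trivialize $f^*\LL$ there. This class becomes the pullback of the generator
of $H^2(\C,\C^*;\Z)$ under $s:(N_y,N_y-\{0\})\to(\C,\C^*)$. So $m(y)$ is the
winding number, that is, $m=\nu_Y(s)$. As $\rho F=f$ is homotopic to
$f|_Y\circ\pi$, we get
$$\Delta F^*x=F^*\Delta x=F^*(\rho^*dx\cup u_{\LL})
=\pi^*\big(m\cdot(f|_Y)^*dx\big)\cup u_N ,$$
which is the assertion. \hfill$\square$

\section{The Gysin boundary for $BO(n)\to BGO(n)$}

For $1\le i\le n/2$, the Pontryagin class $p_i\in H^{4i}(BO(n);\Z)$ is
$(-1)^i$ times the Chern class $c_{2i}$ of the universal complex vector
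bundle on $BO(n)$. That bundle is $\rho^*\EE$, so each $p_i$ is pulled back
from $BGO(n)$. The next statement is classical (see [T] and [Br], or the
Appendix).

\begin{proposition}\label{classical}
The group $H^*(BO(n);\Z)$ is the direct sum of the polynomial ring
$\Z[p_1,\ldots,p_{\lfloor n/2\rfloor}]$ and a graded subgroup $J$ with $2J=0$.
\end{proposition}

\begin{lemma}\label{two}
For every coefficient ring $R$, the map
$d:H^*(BO(n))\to H^{*-1}(BGO(n))$ satisfies $2d=0$.
\end{lemma}

\proof As $BO(n)$ is of finite type, the universal coefficient theorem gives
a split exact sequence
$$0\to H^i(BO(n);\Z)\otimes R\to H^i(BO(n);R)\to
{\rm Tor}(H^{i+1}(BO(n);\Z),R)\to0 .$$
So $H^i(BO(n);R)$ is the sum of the $R$-span of the degree $i$ monomials in
the Pontryagin classes, and of two groups isomorphic to $J^i\otimes R$ and
${\rm Tor}(J^{i+1},R)$. Both of the latter are killed by $2$. Hence, for any
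$x$, the class $2x$ is pulled back from $BGO(n)$, and $d(2x)=0$.
\hfill$\square$

\section{Proof of the Main Theorem}

\centerline{\bf The universal mild degeneration}

\medskip

Let $\tau$ be the tautological section of $\rho^*\LL$ on the space $\LL$. We
regard a section of a line bundle as a bilinear form on the trivial line
$\O$, with values in that bundle. Following [H-N], put
$$\QQ=[\O\oplus\rho^*\EE,\ \rho^*\LL,\ \tau\oplus\rho^*\bb].$$
On $\LL_o=BO(n)$ the section $\tau$ trivializes $\rho^*\LL$. This turns
$\tau$ into the form $1$, and $(\rho^*\EE,\rho^*\bb)$ into the universal
orthogonal bundle. The displayed triple is therefore classified on $\LL_o$ by
$B(v)$, so
\begin{equation}\label{model}
\alpha(\QQ_{\LL_o})=B(v)^*\alpha .
\end{equation}
Every mild degeneration, whatever its multiplicity, is a pullback of $\QQ$
near $Y$.

\begin{lemma}\label{universal}
Let $Q$ be as in the Main Theorem. After shrinking $N$, there exist a map
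$f:N\to BGO(n)$ and a section $s$ of $f^*\LL$ such that

(i) $f|_Y$ classifies $\T^{Q_Y}$,

(ii) $s$ vanishes exactly on $Y$, and $\nu_Y(s)=\nu_Y(\det(Q))$,

(iii) $Q|_N=F^*\QQ$, where $F:N\to\LL$ is the map given by $s$.
\end{lemma}

\proof Let $(E,L,b)$ represent $Q|_N$. Choose a complement to
$K=\ker(b|_Y)$ in $E|_Y$. Extend it to a subbundle $W\subset E$, using an
isomorphism $E\cong\pi^*(E|_Y)$ that is the identity over $Y$. The form
$b|_W$ is non-degenerate along $Y$, hence near $Y$, and by Remark
\ref{shrink} we may assume that it is so on all of $N$. Then
$E=W^\perp\oplus W$, where the $b$-orthogonal complement $W^\perp$ is a line
bundle. Over $Y$ it contains $K$, and so equals $K$. Tensoring with
$(W^\perp)^{-1}$ gives
$$Q|_N=[\O\oplus V,\ M,\ s\oplus q],\qquad
(V,M,q)=(W,L,b|_W)\otimes(W^\perp)^{-1},$$
where $s$ is a section of $M$.

The triple $(V,M,q)$ is non-degenerate, so we can identify it with
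$f^*(\EE,\LL,\bb)$ for some $f:N\to BGO(n)$. Its restriction to $Y$ is
$\T^{Q_Y}$, which proves (i). We have $\det(Q)=s\otimes\det(q)$, and
$\det(q)$ has no zeros on $N$, which proves (ii). Finally $\rho F=f$ and
$F^*\tau=s$, which proves (iii). \hfill$\square$

\bigskip

\centerline{\bf Conclusion of the proof}

\medskip

Take $f$, $s$ and $F$ from Lemma \ref{universal}. Since $\alpha$ is a quadric
invariant, (iii) and (\ref{model}) give $\alpha(Q_{N_o})=F^*B(v)^*\alpha$.
Applying Lemma \ref{multiplicity} to $x=B(v)^*\alpha$, and using (i) and
(ii), we obtain
\begin{equation}\label{signed}
\partial(\alpha(Q_{X-Y}))=\nu_Y(\det(Q))\cdot(\delta(\alpha))(\T^{Q_Y}).
\end{equation}
Consider one path component of $Y$. If $N$ is oriented there, then
$\nu_Y(\det(Q))$ is an integer, and it can be replaced by its parity because
$2\delta(\alpha)=0$ by Lemma \ref{two}. If $N$ is not orientable there, then
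$\Zt$ has no non-zero section, so the multiplicity and its parity are both
$0$, and (\ref{signed}) shows that the boundary vanishes. The Main Theorem is
proved. \hfill$\square$

\rem The relation $2\delta=0$ is forced by the theorem itself. Indeed, apply
the theorem to $\QQ$ on $\LL$ with each of the two orientations. The left
side changes sign, while the right side is $\delta(\alpha)$ both times.

\section{Appendix : The integral cohomology of $BO(n)$}

We prove Proposition \ref{classical}. No novelty is claimed for the method,
which is induction along Gysin sequences; compare [Br] and, for twisted
coefficients, [C].

The real orthogonal group is a deformation retract of $O(n)$. So we may take
for $BO(n)$ the Grassmannian $G_n$ of $n$-planes in $\R^\infty$. If $\xi_n$
is its tautological bundle, the universal complex bundle is $\xi_n\otimes\C$.
Call a class {\bf untwisted} if its coefficients are $\Z$, and {\bf twisted}
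if they are the orientation system of $\xi_n$. The Euler class $e$ is
twisted, of degree $n$. For even $n>0$ we have
$e^2=\pm c_n(\xi_n\otimes\C)=\pm p_{n/2}$. Write $x\equiv x'$ when
$2(x-x')=0$.

For odd $n$, every twisted class is $\equiv0$. Indeed, any two bundle maps
into $\xi_n$ from a given bundle are homotopic through bundle maps ([M-S],
Theorem 5.7). So the automorphism $-1$ of $\xi_n$ acts trivially on twisted
cohomology. But it reverses orientations, so it also acts as $-1$.

We claim that {\it each untwisted class is $\equiv P$, and each twisted class
is $\equiv eP$, for some polynomial $P$ in the $p_i$.} This is clear for
$n=0$. We use induction on $n$, and then on the degree of the class $x$. By
the last paragraph, we may suppose that $x$ is untwisted or that $n$ is even.

The sphere bundle of $\xi_n$ is, up to homotopy, the map $j:G_{n-1}\to G_n$
with $j^*\xi_n=\xi_{n-1}\oplus\R$. There is a polynomial $P$ in the $p_i$
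with $j^*(x-P)\equiv0$. For untwisted $x$ this holds by induction. For
twisted $x$ we take $P=0$, since $n-1$ is then odd. A class killed by $2$ is
the image of a mod $2$ class under the Bockstein map $\beta$ of its
coefficient system. Moreover $j^*$ is surjective mod $2$, because the
Stiefel-Whitney classes generate $H^*(G_{n-1};\FF_2)$. Hence
$j^*(x-P)=j^*\beta(y)$ for some $y\in H^*(G_n;\FF_2)$. The Gysin sequence of
$\xi_n$ now gives $x-P-\beta(y)=ex'$, so
$$x\equiv P+ex',\qquad \deg(x')=\deg(x)-n .$$
If $n$ is odd, then $e\equiv0$ and we are done. If $n$ is even, apply the
inductive hypothesis to $x'$ and use $e^2=\pm p_{n/2}$. This proves the
claim.

Finally, put $k=\lfloor n/2\rfloor$. In
$H^*(BSO(2)^k;\Z)=\Z[t_1,\ldots,t_k]$ the $p_i$ become the elementary
symmetric functions of $t_1^2,\ldots,t_k^2$. So no non-zero polynomial in the
$p_i$ is a torsion class. The proposition follows, with $J$ the group of
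untwisted classes killed by $2$. \hfill$\square$

\section*{References}\addcontentsline{toc}{section}{References}

\noindent [B-N] Bhaumik, S. and Nitsure, N. : Quadric invariants and
degeneration in smooth-\'etale cohomology. arXiv:1302.0092 (2013).

\smallskip

\noindent [Br] Brown, E.H. : The cohomology of $BSO_n$ and $BO_n$ with
integer coefficients. Proc. Amer. Math. Soc. {\bf 85} (1982) 283--288.

\smallskip

\noindent [C] \v{C}adek, M. : The cohomology of $BO(n)$ with twisted integer
coefficients. J. Math. Kyoto Univ. {\bf 39} (1999) 277--286.

\smallskip

\noindent [H-N] Holla, Y.I. and Nitsure, N. : Topology of Quadric Bundles.
arXiv:math/0008104 (2000). Numbering refers to the revision of May 2001.

\smallskip

\noindent [M-S] Milnor, J.W. and Stasheff, J.D. : {\sl Characteristic
Classes}. Annals of Mathematics Studies {\bf 76}, Princeton University Press,
1974.

\smallskip

\noindent [N] Nitsure, N. : Topology of Conic Bundles. J. London Math. Soc.
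(2) {\bf 35} (1987) 18--28.

\smallskip

\noindent [T] Thomas, E. : On the cohomology of the real Grassmann complexes
and the characteristic classes of $n$-plane bundles. Trans. Amer. Math. Soc.
{\bf 96} (1960) 67--89.

\end{document}
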